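\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[round,comma,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSd}{\mathcal{S}^\dagger}
\newcommand{\cNd}{\mathcal{N}^\dagger}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\atm}[1]{\exists_{\leq #1}}
\newcommand{\mth}[1]{\exists_{> #1}}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{No Syllogisms for Extensions of the\\ Syllogistic with Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
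\maketitle

\begin{abstract}
\noindent
Pratt-Hartmann proved that the classical syllogistic, enriched with
``At most 1'' and ``More than 1'', has no finite, sound and complete
system of syllogism-like rules. We show that the same holds of every
language obtained from it by adding sentence-forms over common nouns,
whatever their number, arity or meaning. We determine exactly which
languages between the classical and the extended numerical syllogistic
share this property. If completeness is required only for arguments in
the original language, then three-place auxiliary forms suffice, and
two-place forms do not.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The {\em numerical syllogistic} comprises the English sentences
\begin{equation*}
\begin{array}{lll}
\mbox{At most $i$ $p$s are $q$s} & & \mbox{More than $i$ $p$s are $q$s}\\
\mbox{At most $i$ $p$s are not $q$s} & & \mbox{More than $i$ $p$s are not $q$s},
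\end{array}
\end{equation*}
in which $p$ and $q$ stand for common nouns and $i$ for a natural
number. Its {\em extended} version also permits negated subjects.
Requiring $i=0$ gives the {\em classical syllogistic}, and requiring
$i \leq 1$ gives the {\em syllogistic with unity}.

Finitely many syllogism-like rules account for all valid arguments of
the classical syllogistic \citep{corcoran72,smiley73}, and of its
extended version \citep{phm09}. This fails for the numerical syllogistic
\citep{ph09}. The closest predecessor of the present work,
\citet{ph13}, shows that it fails already for the syllogistic with
unity, and for each language obtained by putting some other positive
bound on $i$. These negative results hold with or without negated
subjects, and with or without {\em reductio ad absurdum}.

A result of this kind does not automatically pass to larger languages.
New sentence-forms create new arguments to be accounted for, but they
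also supply intermediate steps for the old ones. For example, the
relational syllogistic has no finite, sound and complete system of
direct proof \citep{phm09}, whereas a small extension of it has one
\citep{ph14}. \citet{km21} find a second such pair of languages, and ask
for a general explanation of the phenomenon. One might therefore suspect
that the syllogistic with unity merely lacks a few sentence-forms, such
as ``The $p$ which is a $q$ is an $o$''.

Our main result, Theorem~\ref{theo:main}, is that this is not so. No
extension of the syllogistic with unity by sentence-forms over common
nouns has a sound and complete set of rules in which the number of nouns
per rule is bounded, even when {\em reductio} is available. There may be
infinitely many new forms, and we assume nothing about their meanings
beyond invariance under isomorphism. Thus ``Most $p$s are $q$s'', ``An
even number of $p$s are $q$s'' and arbitrary Boolean combinations of
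sentences are all allowed. The result is not an effect of
non-compactness, since the argument that the rules miss has finitely
many premises. It contains the non-existence theorems of \citet{ph13} as
special cases.

The source of the difficulty is that the premises
\begin{equation}
\begin{array}{l}
\mbox{There are no $u_0$s}\\
\mbox{At most 1 $u_1$ is not a $u_0$}\\
\qquad \cdots\\
\mbox{At most 1 $u_s$ is not a $u_{s-1}$}
\end{array}
\label{eq:chain}
\end{equation}
allow us to list the members of an arbitrarily large finite set. The
contradiction exploited by \citet{ph13} is of a different kind: besides
classical sentences, it needs only the form ``At most 1 $p$ is a $q$''.
We show that this earlier obstacle {\em can} be removed by enlarging the
language. More exactly, consider any language between the classical and
the extended numerical syllogistic that is closed under negation. It has
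an extension with a finite, sound and complete set of rules in just two
cases: when it uses no positive numbers, and when it adds to the
classical syllogistic only finitely many forms ``At most $i$ $p$s are
$q$s'' and their negations (Theorem~\ref{theo:classify}).

Two further results mark the limits of the main theorem. First, the
missed argument cannot always be found in the syllogistic with unity
itself. A finite set of sound rules using three-place forms derives all
valid arguments of that language, though two-place forms never suffice
(Theorem~\ref{theo:aux}). Second, the main theorem extends to languages
with transitive verbs provided they can say that a verb holds of
nothing, but becomes false if this proviso is dropped
(Theorem~\ref{theo:verbs}).

\section{Syntax and semantics}
\label{sec:synsem}
We use the notation of \citet{ph13} where possible. Let $\bP$ be a
countably infinite set of {\em atoms}. The {\em literals} are the atoms
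$p$ and their complements $\bar{p}$. A {\em structure} $\fA$ consists of
a non-empty domain $A$ and a set $p^\fA \subseteq A$ for each atom $p$.
An element {\em satisfies} $p$ if it lies in $p^\fA$, and satisfies
$\bar{p}$ otherwise. It satisfies a set of literals if it satisfies each
of them.

A {\em form} of arity $k$ is a symbol $Q$ together with an
isomorphism-closed class of tuples $\langle A, A_1, \ldots, A_k\rangle$,
where $A_i \subseteq A$. If $p_1, \ldots, p_k$ are atoms, not
necessarily distinct, then $Q(p_1, \ldots, p_k)$ is a {\em formula}. It
is true in $\fA$ when $\langle A, p_1^\fA, \ldots, p_k^\fA \rangle$
belongs to the class. Satisfiability and entailment ($\models$) have
their usual meanings. A {\em language} $\cL$ is the set of all formulas
built from some set of forms; we call it {\em finite} if that set of
forms is finite. For $P \subseteq \bP$, we write $\cL(P)$ for the set of
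$\cL$-formulas whose atoms lie in $P$.

Some forms come in designated pairs with complementary classes. For a
formula $\phi$ of such a form, $\bar{\phi}$ is the corresponding formula
of the other. If $\bar{\phi}$ is defined and in $\cL$ for all $\phi \in
\cL$, then $\cL$ is {\em closed under negation}. We do not assume this
unless we say so.

The formula $\atm{i}(\ell_1, \ldots, \ell_k)$ states that at most $i$
elements satisfy all the literals $\ell_1, \ldots, \ell_k$. Its negation
is $\mth{i}(\ell_1, \ldots, \ell_k)$. Each choice of quantifier and of
signs for the literals counts as one form, and the order of the
arguments is immaterial. For $z \geq 0$, we use the following languages,
each consisting of the formulas shown, for $0 \leq i \leq z$, and their
negations:
\begin{align*}
\cS_z &: \ \atm{i}(p,\ell); &
\cU_z &: \ \atm{i}(p,q), \ \atm{0}(p,\bar{q});\\
\cSd_z &: \ \atm{i}(\ell_1,\ell_2); &
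\cM_{k,z} &: \ \atm{i}(\ell_1, \ldots, \ell_j) \quad (1 \leq j \leq k).
\end{align*}
Here $p$ and $q$ are atoms. Thus $\cS_0$ is the classical syllogistic,
and $\cS_1$ the syllogistic with unity. The extended numerical
syllogistic is $\cNd = \bigcup_z \cSd_z$. All our languages include
$\cS_0$. A {\em numerical fragment} is a language $\cF$, closed under
negation, with $\cS_0 \subseteq \cF \subseteq \cNd$. An {\em absurdity},
$\bot$, is any formula $\mth{i}(p,\bar{p})$.

For $P \subseteq \bP$, a $P$-{\em type} is a subset of $P$. The $P$-type
of an element is the set of atoms in $P$ that it satisfies, and we speak
of types satisfying literals accordingly. For finite $P$, a $P$-{\em
bag} is a finite multiset of $P$-types. Its {\em size} is counted with
multiplicity, and its {\em support} is the set of types occurring in it.
We write $C+D$ for the sum of two bags and $nC$ for the sum of $n$
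copies of $C$, and we treat a type as a bag of size one. A finite set of
elements {\em realizes} the bag of their $P$-types. By isomorphism
invariance, the truth of an $\cL(P)$-formula in a finite structure
depends only on the $P$-bag that the domain realizes. We may therefore
speak of truth in a non-empty bag.

We need two further operations on a $P$-bag $C$. For $S \subseteq P$,
the $S$-bag $C|_S$ results from replacing each type $x$ in $C$ by $x
\cap S$. If $R$ is a finite set of atoms disjoint from $P$, and $y$ is
an $R$-type, the $(P \cup R)$-bag $Cy$ results from replacing each $x$
by $x \cup y$. Both operations preserve size and sums.

\section{Syllogistic proof systems}
\label{sec:proof}
A {\em rule} in $\cL$ has the shape $\Theta/\theta$, with $\Theta \cup
\set{\theta}$ a finite subset of $\cL$. Its {\em instances} are obtained
by uniformly substituting atoms for atoms, and its {\em width} is the
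number of distinct atoms in it. For a set of rules $\sX$, let
$\Vdash_\sX$ be the least relation such that:
\begin{enumerate}
\item $\Theta \Vdash_\sX \theta$ whenever $\theta \in \Theta$;
\item $\Theta \Vdash_\sX \theta$ whenever $\Psi/\theta$ is an instance
  of a rule in $\sX$ and $\Theta \Vdash_\sX \psi$ for all $\psi \in
  \Psi$;
\item $\Theta \Vdash_\sX \bar{\theta}$ whenever $\bar{\theta} \in \cL$
  is defined and $\Theta \cup \set{\theta} \Vdash_\sX \bot$.
\end{enumerate}
This is the indirect derivation relation of \citet{phm09}, the third
clause being {\em reductio ad absurdum}. Calculi with eigenvariables, or
with substitution of arbitrarily complex terms for atoms, fall outside
this definition, and we make no claims about them.

The rule $\Theta/\theta$ is {\em sound} if $\Theta \models \theta$, and
{\em finitely sound} if $\theta$ is true in all finite models of
$\Theta$. A set $\sX$ is (finitely) sound if all its members are. It is
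{\em complete} if $\Theta \models \theta$ implies $\Theta \Vdash_\sX
\theta$, and {\em weakly complete} if this holds for finite $\Theta$.
Every finite set of rules has bounded width. So does the set generated
by finitely many rule schemata with numerical parameters, whatever side
conditions those parameters must meet.

Call a language $\cF$ {\em incompletable} if no language $\cL \supseteq
\cF$ has a finitely sound, weakly complete set of rules of bounded
width. In that case, in particular, no extension of $\cF$ has a finite,
sound and complete set of rules.

We close this section with two lemmas, one for negative results and one
for positive results. The first abstracts the method of
\citet{ph09,ph13}; a related closure argument for database dependencies
is due to \citet{cfp84}. When a bound $w \geq 2$ on width has been
fixed, we call a formula {\em narrow} if it has at most $w$ distinct
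atoms. A formula {\em avoids} a set of atoms if it contains none of
them.

\begin{lemma}
\label{lma:patch}
Let $\sX$ be a finitely sound set of rules in $\cL$, of width at most
$w$. Let $\fA_0, \ldots, \fA_h$ be finite structures, where $h \geq w$,
and let $W_0, \ldots, W_h$ be pairwise disjoint sets of atoms. Suppose
that any $\fA_t$ and $\fA_{t'}$ agree on all narrow formulas avoiding
$W_t \cup W_{t'}$. Let $\Gamma$ be the set of narrow formulas $\phi$
such that $\fA_t \models \phi$ for some, equivalently every, $t$ for
which $\phi$ avoids $W_t$. If $\Theta \subseteq \Gamma$, $\theta$ is
narrow, and $\Theta \Vdash_\sX \theta$, then $\theta \in \Gamma$.
\end{lemma}
\begin{proof}
Any set of at most $w$ atoms is disjoint from some $W_t$. Let $\Gamma'$
consist of $\Gamma$ and the non-narrow formulas true in $\fA_0$. Then
$\Gamma'$ contains no absurdity, and contains one member of each pair
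$\phi$, $\bar{\phi}$ of $\cL$-formulas. We show by induction on
derivations that $\Theta \subseteq \Gamma'$ and $\Theta \Vdash_\sX
\theta$ imply $\theta \in \Gamma'$.

Clause~1 is trivial. For Clause~2, choose $t$ such that the whole
instance $\Psi/\theta$ avoids $W_t$. By inductive hypothesis, $\fA_t
\models \Psi$. Hence $\fA_t \models \theta$, and $\theta \in \Gamma$.
For Clause~3, if $\theta$ were in $\Gamma'$, the inductive hypothesis
would put an absurdity in $\Gamma'$. Hence $\bar{\theta} \in \Gamma'$.
\end{proof}

Now let $\cL$ be closed under negation, and let $P \subseteq \bP$ be
non-empty. A set $\Gamma \subseteq \cL(P)$ is a $w$-{\em diagram} for
$\cL(P)$ if it contains $\phi$ or $\bar{\phi}$ for every $\phi \in
\cL(P)$, and $\Gamma \cap \cL(S)$ is satisfiable for every $S \subseteq
P$ with $|S| \leq w$. For such $S$, a model of $\Gamma \cap \cL(S)$ is
called an $S$-{\em model}. The $\cL(S)$-formulas true in an $S$-model
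are exactly those in $\Gamma$. The next lemma is a version of
Lindenbaum's Lemma \citep[cf.][]{phm09}.

\begin{lemma}
\label{lma:lind}
Let $\cL$ be finite and closed under negation, and let $w \geq 1$. There
is a finite sound set of rules $\sX$ in $\cL$ such that, whenever
$\Theta \not\Vdash_\sX \theta$, some $w$-diagram for $\cL$ includes
$\Theta \cup \set{\bar{\theta}}$.
\end{lemma}
\begin{proof}
We may assume that $w$ is at least the arity of every form. Let $\sX$
consist of all sound rules over a fixed set of $w$ atoms. If $\Theta
\not\Vdash_\sX \theta$, no absurdity is derivable from $\Theta \cup
\set{\bar{\theta}}$. Since derivations are finite, there is a maximal
superset $\Gamma$ with this property. If $\Gamma$ contained neither
$\phi$ nor $\bar{\phi}$, Clause~3 would allow us to derive both, and
hence an absurdity. If $\Gamma \cap \cL(S)$ were unsatisfiable, with
$|S| \leq w$, an absurdity would follow by a single rule.
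\end{proof}

\section{No sound and complete syllogistic systems for extensions of $\cS_1$}
\label{sec:main}
Since we know nothing about the meanings of the added forms, we cannot
write down a missed argument in advance. Instead, we assume completeness
and deduce that the language is unable to distinguish certain bags. The
main step uses the premises~\eqref{eq:chain} to turn one such inability
into a stronger one. Iterating it, we find first that the language
cannot count beyond a fixed threshold, and then that it cannot tell
whether a noun is empty.

\begin{theorem}
\label{theo:main}
The language $\cS_1$ is incompletable. That is, no language $\cL
\supseteq \cS_1$ has a finitely sound and weakly complete set of rules
of bounded width.
\end{theorem}
\begin{proof}
Suppose that $\sX$ is such a set, of width at most $w$, where $w \geq
2$. Let $P$ range over finite sets of atoms, and let $C$ and $D$ be
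$P$-bags of the same positive size. Write $C \approx D$ if, for every
$P$-bag $E$, the same narrow $\cL(P)$-formulas are true in $E+C$ and in
$E+D$. This is an equivalence relation, and it is preserved when a bag
is added to both sides. Say that $C$ and $D$ {\em commute} if
\begin{equation*}
Cy + Dy' \approx Dy + Cy'
\end{equation*}
for every finite set of atoms $R$ disjoint from $P$ and all $R$-types
$y$, $y'$. This condition is symmetric in $C$ and $D$.

\begin{claim}
\label{claim:transfer}
Let $C$ and $D$ be commuting $P$-bags of size $m$, and let $n =
(w+1)m$. Then $nC + C \approx nC + D$.
\end{claim}
\begin{proof}
Fix a $P$-bag $E$, and let $s$ be the size of $E + nC + C$. We define a
structure $\fA$ on $\set{1, \ldots, s}$. Divide $\set{1, \ldots, n}$
into the blocks
\begin{equation*}
I_t = \set{tm+1, \ldots, (t+1)m} \qquad (0 \leq t \leq w).
\end{equation*}
Interpret the atoms of $P$ so that the domain realizes $E + nC + C$ and
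each block realizes $C$. Some $P$-type is realized at least $n$ times.
We may therefore choose a permutation $\sigma$ of the domain such that
$\sigma^{-1}(1), \ldots, \sigma^{-1}(n)$ all have the same $P$-type.
Take fresh atoms $p'$ ($p \in P$), $u_0, \ldots, u_s$ and $e_1, \ldots,
e_s$, and set
\begin{equation*}
(p')^\fA = \sigma(p^\fA), \qquad u_i^\fA = \set{1, \ldots, i}, \qquad
e_i^\fA = \set{i}.
\end{equation*}
All other atoms are empty. Write $P' = \set{p' \mid p \in P}$, and note
that $1, \ldots, n$ all have the same $P'$-type. For $\phi \in \cL(P)$,
let $\phi'$ result from replacing each $p$ by $p'$.

Let $\Delta$ be the following finite set of $\cS_1$-formulas, where $1
\leq i \leq s$ and $q \in P \cup P'$:
\begin{align}
& \atm{0}(u_0,u_0), \quad \atm{0}(u_{i-1},\bar{u}_i) \label{d1}\\
& \mth{0}(e_i,e_i), \quad \atm{0}(e_i,\bar{u}_i), \quad
  \atm{0}(e_i,u_{i-1}) \label{d2}\\
& \atm{1}(u_i,\bar{u}_{i-1}) \label{d3}\\
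& \atm{0}(q,\bar{u}_s) \label{d4}\\
& \atm{0}(e_i,\bar{q}) \ \mbox{ if $i \in q^\fA$}, \qquad
  \atm{0}(e_i,q) \ \mbox{ if $i \notin q^\fA$}. \label{d5}
\end{align}
These are all true in $\fA$. Let $\fB$ be any model of $\Delta$.
By~\eqref{d1}--\eqref{d3}, there are distinct elements $b_1, \ldots,
b_s$ with $e_i^\fB = \set{b_i}$ and $u_s^\fB = \set{b_1, \ldots, b_s}$.
By~\eqref{d4} and~\eqref{d5}, $q^\fB = \set{b_i \mid i \in q^\fA}$ for
all $q \in P \cup P'$. The permutation that sends $b_i$ to
$b_{\sigma(i)}$ and fixes all other elements thus carries $p^\fB$ onto
$(p')^\fB$ for each $p \in P$. By isomorphism invariance,
\begin{equation}
\Delta \cup \set{\phi} \models \phi' \quad \mbox{and} \quad
\Delta \cup \set{\phi'} \models \phi \qquad
\mbox{for all $\phi \in \cL(P)$.}
\label{eq:entail}
\end{equation}

For $0 \leq t \leq w$, obtain $\fA_t$ from $\fA$ by changing the
$P$-types of the elements of $I_t$ so that this block realizes $D$.
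Atoms outside $P$ keep their interpretations. Let $W_t = \set{u_i, e_i
\mid i \in I_t}$. Every atom outside $P \cup W_t$ is satisfied either by
all the elements of $I_t$ or by none.

We check the hypothesis of Lemma~\ref{lma:patch}. Let $t \neq t'$, let
$\psi$ be a narrow formula avoiding $W_t \cup W_{t'}$, and let $R$ be
the set of its atoms outside $P$. The elements of $I_t$ share an
$R$-type $y$, and those of $I_{t'}$ share an $R$-type $y'$. The
structures $\fA_t$ and $\fA_{t'}$ coincide outside these two blocks, and
so realize $(P \cup R)$-bags
\begin{equation*}
E' + Dy + Cy' \qquad \mbox{and} \qquad E' + Cy + Dy',
\end{equation*}
respectively, for some $E'$. Since $C$ and $D$ commute, they agree on
$\psi$.

Let $\Gamma$ be the set defined in Lemma~\ref{lma:patch}. The
formulas~\eqref{d1}--\eqref{d4} are true in every $\fA_t$, and a
formula~\eqref{d5} is true in $\fA_t$ whenever it avoids $W_t$. Hence
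$\Delta \subseteq \Gamma$.

Only now do we use weak completeness. Together with~\eqref{eq:entail}
and Lemma~\ref{lma:patch}, it shows that a narrow formula $\phi \in
\cL(P)$ belongs to $\Gamma$ if and only if $\phi'$ does. Both formulas
avoid $W_0$. So $\phi \in \Gamma$ just in case $\fA_0 \models \phi$,
that is, just in case $\phi$ is true in $E + nC + D$. Likewise, since
$\fA_0$ and $\fA$ agree on $P'$, we have $\phi' \in \Gamma$ just in case
$\fA \models \phi'$, that is, just in case $\phi$ is true in $E + nC +
C$. As $E$ was arbitrary, the claim follows.
\end{proof}

To apply Claim~\ref{claim:transfer}, we need a supply of commuting bags.
Let $C$ and $D$ be $P$-bags of the same positive size. Call them
$j$-{\em equal} if $C|_S = D|_S$ for every $S \subseteq P$ with $|S|
\leq j$, and $j$-{\em similar} if $C|_S$ and $D|_S$ have the same
support for every such $S$. For $j=0$, both conditions hold
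automatically. The next claim is the familiar doubling step that
generates the bit-strings of even and of odd parity. \citep[For parity
constructions of locally consistent bags, see][]{ak21}.

\begin{claim}
\label{claim:double}
Let $C' = Cy + Dy'$ and $D' = Dy + Cy'$, where $y$ and $y'$ are
$R$-types and $R$ is finite and disjoint from $P$. If $C$ and $D$ are
$j$-equal, then $C'$ and $D'$ are $(j+1)$-equal. If $C$ and $D$ are
$j$-similar, then $C'$ and $D'$ are $(j+1)$-similar.
\end{claim}
\begin{proof}
Let $S \subseteq P \cup R$ with $|S| \leq j+1$. If $S \subseteq P$, then
$C'|_S = (C+D)|_S = D'|_S$. Otherwise $|S \cap P| \leq j$. Then
$(Cy)|_S$ and $(Dy)|_S$ are equal (respectively, have the same support),
and the same holds with $y'$ in place of $y$.
\end{proof}

\begin{claim}
\label{claim:threshold}
There is an integer $M \geq 1$, independent of $P$, with the following
property. If two non-empty $P$-bags have the same size and support, and
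every type in that support occurs at least $M$ times in each, then they
are related by $\approx$.
\end{claim}
\begin{proof}
We show by downward induction on $j$ ($0 \leq j \leq w$) that, for each
$m \geq 1$, there is a number $N = N(j,m)$ such that
\begin{equation}
N(C+D) + C \approx N(C+D) + D
\label{eq:first}
\end{equation}
for all $P$ and all $j$-equal $P$-bags $C$, $D$ of size $m$. Since a
narrow formula has at most $w$ atoms, we may take $N(w,m) = 0$.

Let $j < w$, and let $C$ and $D$ be $j$-equal, of size $m$. Put $N =
N(j+1,2m)$, $\hat{C} = N(C+D)+C$ and $\hat{D} = N(C+D)+D$. For any $y$
and $y'$, Claim~\ref{claim:double} and the inductive hypothesis give
\begin{equation*}
\hat{C}y + \hat{D}y' = N(C'+D') + C' \approx N(C'+D') + D' =
\hat{D}y + \hat{C}y'.
\end{equation*}
Thus $\hat{C}$ and $\hat{D}$ commute. By Claim~\ref{claim:transfer},
$n\hat{C} + \hat{C} \approx n\hat{C} + \hat{D}$, where $n =
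(w+1)(2N+1)m$. Adding $n\hat{D}$ to both sides yields~\eqref{eq:first}
with $N(j,m) = n(2N+1)+N$. This completes the induction.

Let $M = N(0,1)$. For any $P$-types $x$ and $x'$, we now have
\begin{equation*}
M(x+x') + x \approx M(x+x') + x'.
\end{equation*}
Hence, in a bag with more than $M$ copies of $x$ and at least $M$ copies
of $x'$, we may replace one $x$ by $x'$ without leaving the
$\approx$-class. Of two bags as in the claim, the first can be turned
into the second by such steps, each replacing a type in surplus by one
in deficit.
\end{proof}

\begin{claim}
\label{claim:collapse}
For $0 \leq j \leq w$ and $m \geq 1$, there is a number $K = K(j,m) \geq
M$ such that $KC \approx KD$ for all $P$ and all $j$-similar $P$-bags
$C$, $D$ of size $m$.
\end{claim}
\begin{proof}
Again we use downward induction on $j$. Let $K(w,m) = M$. If $C$ and $D$
are $w$-similar, and $S$ is the set of atoms of a narrow formula $\phi
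\in \cL(P)$, then $(MC)|_S \approx (MD)|_S$ by
Claim~\ref{claim:threshold}. So $\phi$ has the same truth-value in $E +
MC$ and $E + MD$, for every $E$.

Let $j < w$, and let $C$ and $D$ be $j$-similar, of size $m$. Put $K =
K(j+1,2m)$, $\hat{C} = KC$ and $\hat{D} = KD$. By
Claim~\ref{claim:double} and the inductive hypothesis,
\begin{equation*}
\hat{C}y + \hat{D}y' = KC' \approx KD' = \hat{D}y + \hat{C}y',
\end{equation*}
so $\hat{C}$ and $\hat{D}$ commute. With $n = (w+1)Km$, we obtain
\begin{equation*}
(n+1)\hat{C} \approx n\hat{C} + \hat{D} \approx n\hat{D} + \hat{C}
\approx (n+1)\hat{D}.
\end{equation*}
The outer steps are given by Claim~\ref{claim:transfer}, and the middle
step by Claim~\ref{claim:threshold}. We may therefore take $K(j,m) =
(n+1)K$.
\end{proof}

To finish the proof of the theorem, let $P = \set{p}$ and $K = K(0,1)$.
Let $C$ consist of the single type $\set{p}$, and $D$ of the single type
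$\emptyset$. These bags are $0$-similar, so $KC \approx KD$. But the
narrow formula $\mth{0}(p,p)$ is true in $KC$ and false in $KD$, a
contradiction.
\end{proof}

In particular, $\cNd$ and all the languages $\cS_z$ and $\cSd_z$ with $z
\geq 1$ are incompletable. The argument also reaches fragments that do
not include $\cS_1$.

\begin{corollary}
\label{cor:fragments}
A numerical fragment $\cF$ that is included neither in $\cSd_0$ nor in
any $\cU_z$ is incompletable.
\end{corollary}
\begin{proof}
Such a fragment has at least one of the following:
({\em i})~the form $\atm{g}(p,\bar{q})$, for some $g \geq 1$;
({\em ii})~the form $\atm{g}(\bar{p},\bar{q})$, for some $g \geq 1$;
({\em iii})~the form $\atm{g}(p,q)$, for some $g \geq 1$, together with
$\atm{0}(\bar{p},\bar{q})$;
({\em iv})~the forms $\atm{g}(p,q)$ for infinitely many $g$.

In the first three cases we adapt the preceding proof, in which the only
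formulas of $\cS_1 \setminus \cS_0$ required were~\eqref{d3}. We may
assume $w \geq g$, so that $s \geq g$. Take further fresh atoms $v_0,
\ldots, v_s$, interpret $v_i$ as the complement of $u_i$, and add $v_i$
to $W_t$ when $i \in I_t$. Replace~\eqref{d3} by the following formulas,
for $g \leq i \leq s$, according to the case:
\begin{equation*}
\begin{array}{rl}
\mbox{({\em i})} & \atm{g}(u_i,\bar{u}_{i-g});\\
\mbox{({\em ii})} & \atm{g}(\bar{v}_i,\bar{u}_{i-g}), \quad \atm{0}(u_i,v_i);\\
\mbox{({\em iii})} & \atm{g}(u_i,v_{i-g}), \quad \atm{0}(\bar{u}_{i-g},\bar{v}_{i-g}).
\end{array}
\end{equation*}
These are true in every $\fA_t$, and in each case they entail
$\atm{g}(u_i,\bar{u}_{i-g})$. By~\eqref{d1} and~\eqref{d2}, the
difference between $u_i$ and $u_{i-g}$ is made up of $g$ non-empty
successive differences, so each of these is a singleton. Thus the new
$\Delta$ entails~\eqref{d3}, and the rest of the proof is unchanged.

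Case ({\em iv}) needs only the pigeonhole principle. Let $\sX$ be a
finitely sound set of rules of width at most $w$ in some $\cL \supseteq
\cF$, and choose $g \geq w$ such that $\cF$ has the form $\atm{g}(p,q)$.
For $0 \leq t \leq g$, let $\fA_t$ have domain $\set{0, \ldots, g}
\setminus \set{t}$. Interpret $p$ as the whole domain and $e_i$ as
$\set{i}$ for $i \neq t$, and leave all other atoms empty. Put $W_t =
\set{e_t}$. Once $e_t$ and $e_{t'}$ are disregarded, $\fA_t$ and
$\fA_{t'}$ are isomorphic, so Lemma~\ref{lma:patch} applies. The
resulting $\Gamma$ contains $\atm{g}(p,p)$, $\mth{0}(e_i,p)$ and
$\atm{0}(e_i,e_j)$ for all distinct $i, j \leq g$. These finitely many
formulas entail $\bot$, but $\bot \notin \Gamma$. Hence $\sX$ is not
weakly complete.
\end{proof}

\section{What additional sentence-forms can achieve}
\label{sec:positive}
In this section we prove the converse of Corollary~\ref{cor:fragments},
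and show that two natural strengthenings of Theorem~\ref{theo:main} are
false. Throughout, $z \geq 1$ and $w = (z+2)^2$. A {\em pair} is a set
of one or two literals.

Our first lemma says that local information suffices to reconstruct sets
of bounded size. Let $\Gamma$ be a $w$-diagram for $\cL(P)$, where $P$
may be infinite, and let certain pairs be designated {\em small}. All
literals are taken over $P$. We say that $\Gamma$ {\em counts} the small
pairs if, for each small $c$ and each set $d$ of at most $z$ literals,
there is a number $\#(c \cup d) \leq z$ with the following property:
exactly $\#(c \cup d)$ elements satisfy $c \cup d$ in every $S$-model
for which $S$ contains the atoms of $c \cup d$.

\begin{lemma}
\label{lma:kernel}
Suppose that $\Gamma$ counts the small pairs. Then there is a structure
$\fK$, possibly empty, in which every element satisfies some small pair,
and for which the following holds. Each small $c$ has a set $T_c$ of at
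most $z+1$ atoms, including those of $c$, such that, whenever $S
\supseteq T_c$, every $S$-type satisfying $c$ is realized equally often
in $\fK$ and in any $S$-model.
\end{lemma}
\begin{proof}
Fix a small $c$. Given a set $T$ of at most $z$ atoms, a {\em cell} is a
set $d$ consisting of one literal for each atom of $T$, such that $\#(c
\cup d) > 0$. There are at most $z$ cells, since they partition the
elements satisfying $c$ in a suitable $S$-model. Begin with $T =
\emptyset$. As long as there are a cell $d$ and an atom $p$ for which
$\#(c \cup d \cup \set{p})$ and $\#(c \cup d \cup \set{\bar{p}})$ are
both positive, add $p$ to $T$. Each step starts with at least one cell
and increases their number, so the process stops with $|T| \leq z-1$.
Let $T_c$ consist of $T$ and the atoms of $c$.

For each final cell $d$, let $x_d = \set{p \in P \mid \#(c \cup d \cup
\set{p}) > 0}$. If $S \supseteq T_c$, then, because the process has
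stopped, every element satisfying $c \cup d$ in an $S$-model has
$S$-type $x_d \cap S$. Let $B_c$ be the multiset with $\#(c \cup d)$
copies of each $x_d$. It has at most $z$ members, all satisfying $c$.
Its restriction to $S$ is the bag realized by the elements satisfying
$c$ in any $S$-model.

Suppose that a $P$-type $x$ satisfies two small pairs $c$ and $c'$. We
claim that it has the same multiplicity in $B_c$ and $B_{c'}$. We may
assume that it occurs in one of them. Let $S$ consist of $T_c \cup
T_{c'}$ and at most $2z-1$ atoms distinguishing $x$ from the other types
in these multisets. Then $|S| \leq 4z+1 \leq w$, and both multiplicities
equal the number of elements of $S$-type $x \cap S$ in an $S$-model.

Let $\fK$ realize each $P$-type that satisfies a small pair with this
common multiplicity, and realize no other $P$-type. The elements of
$\fK$ satisfying $c$ then realize exactly $B_c$.
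\end{proof}

Let $\cU_z^+$ be the finite language obtained by adding to $\cU_z$ the
forms
\begin{equation}
\atm{z}(p,q) \wedge \atm{i}(p,q,\ell_1, \ldots, \ell_z)
\qquad (0 \leq i \leq z)
\label{eq:newforms}
\end{equation}
and their negations. We may read~\eqref{eq:newforms} as ``At most $z$
$p$s are $q$s, and at most $i$ of these are $\ell_1$, \ldots, and
$\ell_z$''.

\begin{theorem}
\label{theo:classify}
Let $\cF$ be a numerical fragment. If $\cF \subseteq \cSd_0$, or $\cF
\subseteq \cU_z$ for some $z$, then $\cF$ has a finite, first-order
definable extension with a finite, sound and complete set of rules.
Otherwise, $\cF$ is incompletable.
\end{theorem}
\begin{proof}
The last statement is Corollary~\ref{cor:fragments}, and $\cSd_0$ has a
finite, sound and complete set of rules by \citet{phm09}. We show that
$\cU_z^+$ has one too. By Lemma~\ref{lma:lind}, it suffices to find a
model for any $w$-diagram $\Gamma$ for $\cU_z^+$.

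Call $\set{p,q}$ small if $\atm{z}(p,q) \in \Gamma$, where $p$ and $q$
are atoms, possibly equal. Thanks to the forms~\eqref{eq:newforms},
$\Gamma$ counts the small pairs; let $\fK$ be given by
Lemma~\ref{lma:kernel}. Write $p \sqsubseteq q$ if $\atm{0}(p,\bar{q})
\in \Gamma$. This is a preorder, as we see by considering $S$-models
with $|S| \leq 3$. We now follow the usual canonical model construction
for the classical syllogistic. Form $\fB$ by adding to $\fK$ one element
satisfying no atoms and, for each pair of atoms $\set{p,q}$ that is not
small, $z+1$ elements of type
\begin{equation*}
x_{p,q} = \set{o \in \bP \mid p \sqsubseteq o \mbox{ or } q \sqsubseteq o}.
\end{equation*}
No added element satisfies a small pair. Indeed, if $o, o' \in x_{p,q}$,
then more than $z$ elements satisfy both $o$ and $o'$ in a
$\set{p,q,o,o'}$-model.

Consider the formulas $\atm{i}(p,q)$ and~\eqref{eq:newforms}. If $c =
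\set{p,q}$ is not small, they are false in $\fB$ and absent from
$\Gamma$. If $c$ is small, each is true in $\fB$ just in case it is in
$\Gamma$: apply Lemma~\ref{lma:kernel}, with $S$ consisting of $T_c$ and
the atoms of the formula.

It remains to consider $\atm{0}(p,\bar{q})$. Suppose $p \sqsubseteq q$.
By transitivity, no added element satisfies $\set{p,\bar{q}}$. Nor does
any element of $\fK$: such an element satisfies some small $c$, so its
$S$-type is realized in an $S$-model, where $S = T_c \cup \set{p,q}$.
Now suppose $p \not\sqsubseteq q$. If $\set{p}$ is small, then some
element of $\fK$ satisfies $\set{p,\bar{q}}$, by Lemma~\ref{lma:kernel};
otherwise, the elements of type $x_{p,p}$ do. Hence $\fB \models
\Gamma$.
\end{proof}

The entailments~\eqref{eq:entail} may involve the added forms. The next
two results show that this cannot be avoided.

\begin{lemma}
\label{lma:aux}
Let $(\cF,k)$ be $(\cS_z,z+2)$ or $(\cSd_z,z+3)$. If $\Gamma$ is a
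$w$-diagram for $\cM_{k,z}(P)$, then $\Gamma \cap \cF$ is satisfiable.
\end{lemma}
\begin{proof}
Call a pair {\em relevant} if it is the set of arguments of some
$\cF(P)$-formula. Call a relevant pair $c$ small if $\atm{z}(c) \in
\Gamma$. Since $k \geq z+2$, $\Gamma$ counts the small pairs; let $\fK$
be given by Lemma~\ref{lma:kernel}. Call a $P$-type {\em free} if it
satisfies no small pair, and form $\fB$ by adding to $\fK$ exactly $z+1$
elements of each free type. Formulas of $\Gamma \cap \cF$ whose
arguments form a small pair are then true in $\fB$. Let $c$ be relevant
but not small. We must show that more than $z$ elements of $\fB$ satisfy
$c$. So assume that at most $z$ elements of $\fK$ do; it suffices to
find a free type satisfying $c$.

For each of these elements, select a small pair that it satisfies. Let
$T$ consist of the atoms of $c$ and the sets $T_{c'}$ for the selected
pairs $c'$. Then $|T| \leq z(z+1)+2$, so there are $S$-models whenever
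$S$ consists of $T$ and at most $z+3$ further atoms. In an $S$-model
with $S \supseteq T$, call an element {\em spare} if it satisfies $c$
but none of the selected pairs. By Lemma~\ref{lma:kernel}, the non-spare
elements satisfying $c$ realize the same $S$-bag as the elements of
$\fK$ satisfying $c$. This has three consequences.
\begin{enumerate}
\item[(a)] A spare element exists, since $\mth{z}(c) \in \Gamma$.
\item[(b)] If $c'$ is any small pair and $S \supseteq T \cup T_{c'}$,
  then no spare element satisfies $c'$. For the $S$-model and $\fK$ have
  equally many elements satisfying $c \cup c'$, and the non-spare
  elements already make up this number.
\item[(c)] Let $d$ be a set of at most $k-2$ literals over $S$, and let
  $h \leq z$ be the number of elements of $\fK$ satisfying $c \cup d$.
  Some spare element satisfies $d$ if and only if $\mth{h}(c \cup d) \in
  \Gamma$.
\end{enumerate}
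The condition in (c) depends neither on $S$ nor on the $S$-model. When
it holds, call $d$ {\em possible}.

If $\cF = \cS_z$, let $x$ be the set of atoms $p \in P$ such that
$\set{\bar{p}}$ is not possible. By (a), $x$ satisfies $c$. Suppose that
$x$ satisfies a small pair $c'$, which must have the form
$\set{p,\ell}$ with $p$ an atom. In a $(T \cup T_{c'})$-model, every
spare element satisfies $p$, and some spare element satisfies $\ell$.
This contradicts (b), so $x$ is free.

If $\cF = \cSd_z$, we argue as for 2-SAT. By (a), the empty set is
possible, so there is a maximal set $Y$ of literals all of whose subsets
of size at most two are possible. Suppose that $Y$ contains neither $p$
nor $\bar{p}$. Then there are $d_1, d_2 \subseteq Y$, each of size at
most one, such that neither $d_1 \cup \set{p}$ nor $d_2 \cup
\set{\bar{p}}$ is possible. But in an $S$-model covering $T$ and these
literals, some spare element satisfies $d_1 \cup d_2$, and it satisfies
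$p$ or $\bar{p}$, a contradiction. Since $\set{p,\bar{p}}$ is never
possible, $Y$ determines a $P$-type. This type satisfies $c$, because
all spare elements do, and it is free, by (b).

Finally, $\fB$ is non-empty. For $\cS_z$, the empty type is free; for
$\cSd_z$, $\Gamma \cap \cF$ contains $\mth{0}(p,p)$ or
$\mth{0}(\bar{p},\bar{p})$ for any $p \in P$.
\end{proof}

\begin{theorem}
\label{theo:aux}
Let $(\cF,k)$ be $(\cS_z,z+2)$ or $(\cSd_z,z+3)$. There is a finite
sound set of rules $\sX$ in $\cM_{k,z}$ such that $\Theta \models
\theta$ implies $\Theta \Vdash_\sX \theta$ whenever $\Theta \cup
\set{\theta} \subseteq \cF$. In particular, forms of arity at most three
suffice for $\cS_1$.

On the other hand, if all forms of $\cL \supseteq \cS_1$ have arity at
most two, then every finitely sound set of rules in $\cL$ of bounded
width fails to derive some valid $\cS_1$-argument with finitely many
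premises.
\end{theorem}
\begin{proof}
The first part follows from Lemmas~\ref{lma:lind} and~\ref{lma:aux}. For
the second, we use the notation of Section~\ref{sec:main}, with $w$ now
bounding the width of the given rules. Let $P = \set{p,q}$, let $C$
consist of the types $\set{p}$ and $\set{q}$, and let $D$ consist of
$\set{p,q}$ and $\emptyset$. These bags are $1$-equal. As no formula has
more than two atoms, they commute, by Claim~\ref{claim:double}.
Construct $\Delta \subseteq \Gamma$ as in the proof of
Claim~\ref{claim:transfer}, with $E$ empty; this does not use
completeness. Then $\Delta \models \atm{0}(p,q)$. But $\atm{0}(p,q)$ is
false in every $\fA_t$, so by Lemma~\ref{lma:patch} it is not derivable
from $\Delta$.
\end{proof}

Lastly, suppose that we admit a second countable sort of atoms, {\em
verbs}, interpreted as binary relations; the original atoms are now
called {\em nouns}. Forms may take arguments of both sorts, and
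substitutions respect sorts. Lemmas~\ref{lma:patch} and~\ref{lma:lind}
carry over, provided that in the proof of the latter we fix $w$ atoms of
each sort.

\begin{theorem}
\label{theo:verbs}
Theorem~\ref{theo:main} holds for every language with verbs that
includes $\cS_1$ and has the form ``Nothing $r$s anything''. However,
some finite language with verbs includes $\cS_1$ and has a finite, sound
and complete set of rules.
\end{theorem}
\begin{proof}
For the first statement, take all verbs to be empty in $\fA$, in the
$\fA_t$, and in the definition of truth in a bag. In~\eqref{eq:entail},
add to $\Delta$ the formulas saying that the verbs of $\phi$ are empty.
These belong to $\Gamma$, and the proof goes through as before.

The language for the second statement is artificial: it uses verbs as
codes. Let $\cM = \cM_{3,1}$. Let $Z$ be a set whose members we treat as
nouns, and $\Sigma$ a set of $\cS_1(Z)$-formulas. A {\em ledger} for
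$(Z,\Sigma)$ consists of a total preorder $\preceq$ on $Z$ and, for each
$o \in Z$, a $9$-diagram $\Gamma_o$ for $\cM(\set{p \mid p \preceq o})$
whose $\cS_1$-formulas all lie in $\Sigma$. It is a ledger {\em on} a
set $A$ if $Z$ is a family of subsets of $A$, each denoting itself, and
$\Sigma$ is the set of true $\cS_1(Z)$-formulas. A ledger on $A$ has a
{\em completion} to all subsets of $A$: put the missing subsets $o$ into
one new top class of $\preceq$, and for each of them let $\Gamma_o$ be
the set of all true $\cM$-formulas.

There are at most continuum many ledgers on $\mathbb{N}$ with $Z$
countable. Fix a map $f$ from the subsets of $\mathbb{N}$ onto these
ledgers. Every binary relation $\rho$ on a set $A$ now {\em codes} a
ledger on $A$. If the irreflexive part of $\rho$ is a strict linear
order of type $\omega$, use it to identify $A$ with $\mathbb{N}$, and
take $f(\set{a \mid \langle a,a \rangle \in \rho})$. Otherwise, take the
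ledger with $Z$ empty.

Let $\cL$ add to $\cS_1$ the formulas $[r,o]\psi$ and their negations,
where $r$ is a verb, $o$ is a noun and $\psi \in \cM$. Declare
$[r,o]\psi$ true if, after nouns are replaced by their interpretations,
$\psi$ belongs to $\Gamma_o$ in the completion of the ledger coded by
$r$. This defines finitely many forms, all invariant under isomorphism.
By Lemma~\ref{lma:lind}, it suffices to satisfy any $11$-diagram
$\Gamma$ for $\cL$.

Put $\Sigma = \Gamma \cap \cS_1$. For each verb $r$, put $\Gamma^r_o =
\set{\psi \mid [r,o]\psi \in \Gamma}$, and write $p \preceq^r o$ if
$\atm{0}(p,\bar{p}) \in \Gamma^r_o$. If $\Gamma$ were the theory of a
structure, these data would form a ledger for $(\bP,\Sigma)$ in which
nouns that $\Sigma$ declares coextensive are interchangeable. Each
condition involved in this assertion concerns only $r$ and at most ten
nouns at a time. The assertion therefore holds for the $11$-diagram
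$\Gamma$ too.

Any finite subset of $\Sigma$ is included in $\Gamma^r_o$, where $o$ is
$\preceq^r$-greatest among its nouns, and so is satisfiable by
Lemma~\ref{lma:aux}. By compactness and the L\"owenheim--Skolem theorem,
$\Sigma$ has a countable model. Adding elements that satisfy no nouns
does not affect $\cS_1$-formulas, so we may take its domain to be
$\mathbb{N}$. For each $r$, replacing nouns by their interpretations
turns the above ledger into a ledger on $\mathbb{N}$ with $Z$ countable.
Interpret $r$ as a relation coding it. Then $[r,o]\psi$ is true exactly
when $\psi \in \Gamma^r_o$, and we have a model of $\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Atserias and Kolaitis(2021)]{ak21}
A.~Atserias and Ph.~G. Kolaitis.
\newblock Structure and complexity of bag consistency.
\newblock In {\em Proceedings of PODS}, 2021. arXiv:2012.12126.

\bibitem[Casanova et~al.(1984)]{cfp84}
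M.~A. Casanova, R.~Fagin and C.~H. Papadimitriou.
\newblock Inclusion dependencies and their interaction with functional
dependencies.
\newblock {\em Journal of Computer and System Sciences}, 28:29--59, 1984.

\bibitem[Corcoran(1972)]{corcoran72}
J.~Corcoran.
\newblock Completeness of an ancient logic.
\newblock {\em Journal of Symbolic Logic}, 37:696--702, 1972.

\bibitem[Kruckman and Moss(2021)]{km21}
A.~Kruckman and L.~S. Moss.
\newblock Exploring the landscape of relational syllogistic logics.
\newblock {\em Review of Symbolic Logic}, 14, 2021. arXiv:1809.00656.

\bibitem[Pratt-Hartmann(2009)]{ph09}
I.~Pratt-Hartmann.
\newblock No syllogisms for the numerical syllogistic.
\newblock In {\em Lecture Notes in Computer Science}, volume 5533, pages
192--203. Springer, 2009.

\bibitem[Pratt-Hartmann(2013)]{ph13}
I.~Pratt-Hartmann.
\newblock The syllogistic with unity.
\newblock {\em Journal of Philosophical Logic}, 42, 2013.
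arXiv:1110.2317.

\bibitem[Pratt-Hartmann(2014)]{ph14}
I.~Pratt-Hartmann.
\newblock The relational syllogistic revisited.
\newblock {\em Linguistic Issues in Language Technology}, 9, 2014.

\bibitem[Pratt-Hartmann and Moss(2009)]{phm09}
I.~Pratt-Hartmann and L.~S. Moss.
\newblock Logics for the relational syllogistic.
\newblock {\em Review of Symbolic Logic}, 2:647--683, 2009.
arXiv:0808.0521.

\bibitem[Smiley(1973)]{smiley73}
T.~J. Smiley.
\newblock What is a syllogism?
\newblock {\em Journal of Philosophical Logic}, 2:136--154, 1973.

\end{thebibliography}
\end{document}
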